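\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Tt}{\widetilde{\Theta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rmax}{R_{\max}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Optimal quantum policy gradient algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
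\maketitle

\begin{abstract}
\noindent Quantum access to a reinforcement learning environment lowers the cost of estimating policy gradients. We determine by how much, up to logarithmic factors, as a function of the precision, the effective horizon $H$, the number of policy parameters and the size of the environment, provided that this size exceeds a modest threshold. The numerical and analytical algorithms of Jerbi, Cornelissen, Ozols and Dunjko make a number of queries that scales as $H^4$ and $H^3$. We reduce both to $H^{5/2}$ in arbitrary environments and to $H^2$ in environments that are small relative to the inverse precision. We prove matching lower bounds in both regimes and between them, and we show that the optimal classical scaling is $H^4$. The main new algorithmic ingredient is a way to fast-forward episodes: once a coarse model of the environment has been learned, a superposition of true trajectories of length $T$ can be prepared to high precision with $\Ot(\sqrt T)$ queries. The lower bounds apply in particular to policies given by parametrized quantum circuits.
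\end{abstract}

\section{Introduction}

An agent with quantum access to its environment can follow many trajectories in superposition. How many interactions does this save? For tabular problems, the question has been studied in detail \cite{wang21,doriguello26}. In large environments one usually trains a parametrized policy $\pi_\theta$, $\theta\in\R^d$, by gradient ascent on its expected return $V(\theta)$ \cite{williams92,sutton00}. The basic task is then to estimate $\nabla V(\theta)$ to error $\eps$ in the $\ell_\infty$-norm.

Jerbi, Cornelissen, Ozols and Dunjko \cite{jcod} gave two quantum algorithms for this task. Their \emph{numerical} algorithm uses the policy as a black box, and its cost depends on a bound $D$ on the derivatives of the policy. Their \emph{analytical} algorithm evaluates $\nabla\log\pi_\theta$, and its cost depends on a bound $B_p$ on the $\ell_p$-norm of this vector. They conjectured that the numerical algorithm can be improved by one factor of the horizon, and they asked for classical lower bounds. Bossens, Bharti and Thompson \cite{bossens24} extended both algorithms to kernel policies, and gave actor-critic variants whose cost depends on the range or variance of a critic. Xu and Aggarwal \cite{xu25} used quantum mean estimation within natural policy gradient. These algorithms all simulate a trajectory with one transition query per time step. To our knowledge, the optimal cost of a quantum gradient estimate was not known.

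In this work we determine that cost. Let $H$ be the effective horizon, $\Rmax$ the bound on the rewards, and $Z$ the number of nonzero transition probabilities. We measure the policy by a Fisher information parameter $F_p$, $p\in[2,\infty]$, which is controlled by both earlier parameters: $F_p\le B_p$ and $F_\infty\le 3D$. For policies with $F_p\le F$, put
\begin{equation}\label{eq:N}
N=\frac{F\Rmax H^{3/2}}{\eps},\qquad n_*=\min\Big\{d^{\frac12-\frac1p}N,\ N^{\frac{2p}{p+2}}\Big\}.
\end{equation}
Our main result (Theorems \ref{thm:ana} and \ref{thm:lower}) is that the number of queries needed is
\begin{equation}\label{eq:main}
\boxed{\ \Tt\Big(\min\big\{n_*H,\ n_*\sqrt H+\sqrt{n_*HZ}\big\}\Big)\ \text{ quantumly},\qquad \Tt(HN^2)\ \text{ classically}.\ }
\end{equation}
The upper bounds hold for every $Z$. The lower bounds hold when $H$, $N$ and $Z/(d\sqrt H)$ exceed an absolute constant. For the numerical algorithm we save a factor $H^{3/2}$ in the number of episodes (Theorem \ref{thm:num}), which is more than was conjectured. Table \ref{tab} compares the bounds.\footnote{Table 1 of \cite{bossens24} quotes the numerical bound of \cite{jcod} with one fewer factor of the horizon. Our bound improves on that figure too.}

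\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\toprule
 & policies with bounded $D$ & policies with bounded $B_p$\\
\midrule
quantum, \cite{jcod} & $\sqrt d\,DH^4/\eps$ & $d^{\xi(p)}B_pH^3/\eps$\\
quantum, this work, any $Z$ & $\sqrt d\,DH^{5/2}/\eps$ & $d^{\xi(p)}B_pH^{5/2}/\eps$\\
quantum, this work, $Z\le n_*$ & $\sqrt d\,DH^{2}/\eps$ & $d^{\xi(p)}B_pH^{2}/\eps$\\
\midrule
classical, \cite{jcod} & $dD^2H^7/\eps^2$ & $B_p^2H^5/\eps^2$\\
classical, optimal & $D^2H^4/\eps^2$ & $B_p^2H^4/\eps^2$\\
\bottomrule
\end{tabular}
\caption{Queries to the environment, up to logarithmic factors, for $\Rmax=1$ and episodes of length about $H=1/(1-\gamma)$. Here $\xi(p)=\max\{0,\frac12-\frac1p\}$. For large $d$, Eq.~(\ref{eq:main}) is smaller still.}\label{tab}
\end{table}

One step towards Eq.~(\ref{eq:main}) is a direct combination of known results. The variance of the policy gradient estimator is $\Ot(H^3)$ \cite{papini22,yuan22}, and the mean estimator of \cite{chj} turns this into the entry $d^{\xi(p)}B_pH^{5/2}/\eps$. Our contributions are the fast-forwarding of episodes, which goes below that rate, a sharper smoothness bound for value functions, the dimension-free term in $n_*$, and the lower bounds.

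Our fast-forwarding needs no reversibility and produces entire trajectories, in contrast with the fast-forwarding of reversible Markov chains by Apers and Sarlette \cite{apers19}. It is closer in spirit to the superreplication of gates \cite{dur15}. We show that a true transition can be written as a transition of a learned model plus a correction that is invoked with small amplitude. We then let many time steps share the same few invocations. This second step uses existing ideas: the segments of fractional-query simulation \cite{cleve09,berry14} and the transducer reuse construction of Belovs, Jeffery and Yolcu \cite{bjy}. High-precision versions of that construction were recently developed for Hamiltonian and Lindbladian simulation and for linear combinations of unitaries \cite{chen26a,chen26b,wangye26,an26}. We prove the version that we need.

\section{Preliminaries}

We fix the estimation problem in Sec.~\ref{sec:pg} and the access model in Sec.~\ref{sec:access}. Sec.~\ref{sec:policies} describes the classes of policies, and Sec.~\ref{sec:sub} states the quantum subroutines that we use.

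\subsection{Policy gradient methods}\label{sec:pg}

A Markov decision process (MDP) has finite state and action sets $\cS$ and $\cA$, transition probabilities $P(s'|s,a)$, rewards $R(s,a)\in[-\Rmax,\Rmax]$, a horizon $T\in\mathbb N\cup\{\infty\}$ and a discount factor $\gamma\in[0,1]$. Its \emph{effective horizon}
\[
H=\min\{T,\,1/(1-\gamma)\}
\]
is assumed finite. Its \emph{size} is the number of triples $(s,a,s')$ with $P(s'|s,a)>0$. Algorithms are given an upper bound $Z$ on the size, but are not told which triples are nonzero. Note that $|\cS||\cA|\le Z$, and that $Z=|\cS|^2|\cA|$ is always valid.

A policy $\pi_\theta(a|s)$, continuously differentiable in $\theta\in\R^d$, and an initial state $s_0$ define a distribution $P_\theta$ on trajectories $\tau=(s_0,a_0,s_1,\dots)$. The return $R(\tau)=\sum_{t<T}\gamma^tR(s_t,a_t)$ is at most $H\Rmax$ in absolute value, and $V(\theta)=\E[R(\tau)]$. For finite $T$, the policy gradient theorem \cite{williams92,sutton00} states that
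\begin{equation}\label{eq:pgt}
\nabla V(\theta)=\E[X(\tau)],\qquad X(\tau)=R(\tau)\sum_{t<T}\nabla\log\pi_\theta(a_t|s_t).
\end{equation}
Actions of probability zero can be ignored here, since a nonnegative function has zero gradient wherever it vanishes.

The task is to estimate $\nabla V(\theta)$ to $\ell_\infty$-error $\eps$ with probability at least $1-\delta$. The notation $\Ot$ hides factors polylogarithmic in its argument and in $d$, $H$ and $1/\delta$. It hides no other dependence on $|\cS|$ or $|\cA|$. As in \cite{jcod}, we disregard the rounding of real numbers stored in registers.

\subsection{Quantum-accessible environments}\label{sec:access}

We use the access model of \cite{jcod}. Write $\ket{\psi_{sa}}=\sum_{s'}\sqrt{P(s'|s,a)}\ket{s'}$.

\begin{definition}[Queries]\label{def:queries}
A quantum query is a possibly controlled call to one of two unitaries satisfying
\[
\cP:\ket{s,a}\ket0\mapsto\ket{s,a}\ket{\psi_{sa}},\qquad \cR:\ket{s,a}\ket0\mapsto\ket{s,a}\ket{R(s,a)},
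\]
or to its inverse. A classical query chooses any pair $(s,a)$ and receives $R(s,a)$ and a fresh sample from $P(\cdot|s,a)$.
\end{definition}

The policy belongs to the agent, so evaluating it costs no queries. We write $\Pi$ for a unitary that, controlled on $\theta$, maps $\ket s\ket0$ to $\ket s\sum_a\sqrt{\pi_\theta(a|s)}\ket a$. In Secs.~\ref{sec:ff} and \ref{sec:num}, the action may be entangled with a garbage register, which we leave out of the notation. Alternating $\Pi$ and $\cP$ gives the isometry
\[
U_T:\ket\theta\ket{s_0}\mapsto\ket\theta\sum_\tau\sqrt{P_\theta(\tau)}\ket\tau .
\]

\begin{definition}[Episodes]
An \emph{episode oracle} is any unitary, controlled on $\theta$, that implements $U_T$ when its workspace starts in $\ket0$. An algorithm \emph{uses $n$ episodes} if it accesses the MDP only through $O(n)$ calls to an episode oracle and to the map $\ket\tau\ket0\mapsto\ket\tau\ket{R(\tau)}$, with controls and inverses allowed, and if it is correct for every episode oracle.
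\end{definition}

Implemented directly, $n$ episodes cost $O(nT)$ queries.

\subsection{Policies}\label{sec:policies}

The two parameters used in \cite{jcod} are $B_p=\max_{s,a}\norm{\nabla\log\pi_\theta(a|s)}_p$ and the least $D$ such that
\begin{equation}\label{eq:D}
\sum_a|\partial_\alpha\pi_\theta(a|s)|\le D^k\qquad\text{for all }\theta\in\R^d,\ s\in\cS,\ k\ge1,\ \alpha\in[d]^k.
\end{equation}
Both control the Fisher information of the policy.

\begin{definition}[Fisher parameter]
At the given $\theta$, let $I_i(s)=\sum_a\pi_\theta(a|s)(\partial_i\log\pi_\theta(a|s))^2$. For $p\in[2,\infty]$, let $F_p=\max_s\norm{(I_1(s),\dots,I_d(s))}_{p/2}^{1/2}$.
\end{definition}

\begin{lemma}\label{lem:F}
We have $F_p\le B_p$ for $p\ge2$, $F_2\le B_p$ for $1\le p\le2$, and $F_\infty\le3D$.
\end{lemma}
\begin{proof}
The first claim is the triangle inequality in $\ell_{p/2}$. The second follows because $B_2\le B_p$ for $p\le2$. The third is proved in Lemma \ref{lem:complex}.
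\end{proof}

We apply our results to two families of policies based on parametrized quantum circuits \cite{jerbi21,jcod}. A \textsc{raw-PQC} policy obtains its action by measuring a circuit that depends on $s$ and in which each $\theta_i$ is the angle of one Pauli rotation. It satisfies $D\le1$ \cite{jcod}. A \textsc{softmax}$_1$\textsc{-PQC} policy has $\pi_\theta(a|s)\propto\exp(\sum_i\theta_{a,i}\bra{\phi_s}P_{a,i}\ket{\phi_s})$, where the states $\ket{\phi_s}$ are fixed and $\{P_{a,i}\}_i$ is a projective measurement for each $a$. It satisfies $B_1\le2$ \cite{jcod}.

\subsection{Core subroutines}\label{sec:sub}

\begin{theorem}[Gradient estimation \cite{gaw}, see also \cite{cornelissen19}]\label{thm:gaw}
Let $f:\R^d\to[0,1]$ be analytic, with $|\partial_\alpha f(x)|\le c^kk^{k/2}$ for all $x$, all $k\ge1$ and all $\alpha\in[d]^k$. Suppose that a unitary, controlled on $x$, prepares a state in which a flag qubit equals $1$ with probability $f(x)$. For $\eps\le c$, one can estimate $\nabla f$ at a given point to $\ell_\infty$-error $\eps$, with probability $1-\delta$, using $\Ot(c\sqrt d/\eps)$ calls to this unitary and its inverse.
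\end{theorem}

\begin{theorem}[Mean estimation, {\cite[Theorem 3.4]{chj}}]\label{thm:chj}
Let $X$ be a random vector in $\R^d$, on a finite probability space, with $\E\norm X_2^2\le\sigma^2$. For $\eps\le\sigma$, one can estimate $\E[X]$ to $\ell_\infty$-error $\eps$, with probability $1-\delta$, using $\Ot(\sigma/\eps)$ calls to a unitary preparing $\sum_\omega\sqrt{\Pr(\omega)}\ket\omega$, to a unitary computing $X(\omega)$, and to their inverses.
\end{theorem}

A circuit \emph{block-encodes} a contraction $A$ if it acts as $A$ when its input ancillas are set to $\ket0$ and its output ancillas are projected onto $\ket0$. Block-encodings are closed under products, adjoints, averages and direct sums. A known contraction can be block-encoded without queries.

\begin{theorem}[Uniform amplification, {\cite[Theorem 30]{gslw}}]\label{thm:amp}
Let $\eta,\xi\in(0,\frac12)$ and $\norm A\le\eta/2$. With $O(\eta^{-1}\log\frac1{\eta\xi})$ calls to a block-encoding of $A$ and its inverse, one can block-encode an operator within distance $\xi$ of $A/\eta$.
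\end{theorem}

\section{Fast-forwarding episodes}\label{sec:ff}

We first reduce the cost of an episode. An \emph{$\eta$-model} of the MDP is a classical list of real unit vectors $\hat\psi_{sa}$ with $\norm{\hat\psi_{sa}-\psi_{sa}}_2\le\eta$ for all $(s,a)$. The following two lemmas are proved in Appendices \ref{app:learn} and \ref{app:ff}.

\begin{lemma}[Learning a model]\label{lem:learn}
For $\eta\in(0,1)$, an $\eta$-model can be found with probability $1-\delta$ using $\Ot(Z/\eta)$ queries.
\end{lemma}

\begin{lemma}[One fast episode]\label{lem:ff}
Let $T<\infty$ and $\eta\le1/5$. Given an $\eta$-model, one can construct a circuit that is within operator norm distance $\delta$ of an episode oracle. It makes $\Ot(\eta T+1/\eta)$ queries and $\Ot(T)$ calls to $\Pi$.
\end{lemma}

The accuracy of the model affects only the cost of this circuit. Its output is the trajectory state of the true environment, up to an error $\delta$ that enters the cost polylogarithmically. Balancing the two lemmas leads to the function
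\[
\Phi(n,T,Z)=\min\big\{nT,\ n\sqrt T+\sqrt{nTZ}\big\}.
\]
Within a factor of two, it equals $n\sqrt{TL}$ with $L=\min\{T,\max\{1,Z/n\}\}$.

\begin{theorem}[Fast-forwarding]\label{thm:ff}
An algorithm that uses $n$ episodes of length $T$, in an MDP of size at most $Z$, can be run with $\Ot(\Phi(n,T,Z))$ queries and $\Ot(nT)$ calls to $\Pi$. Its failure probability increases by at most $\delta$.
\end{theorem}
\begin{proof}
If $Z\ge nT$, run the algorithm directly. Otherwise let $L=\max\{1,Z/n\}\le T$ and $\eta=\frac15\sqrt{L/T}$. Read all rewards with $|\cS||\cA|\le Z$ queries, after which returns can be computed for free. Learn an $\eta$-model with failure probability $\delta/2$. Then replace the episode oracle by the circuit of Lemma \ref{lem:ff}, with error a sufficiently small multiple of $\delta/n$. Since $Z\le nL$ and $L\ge1$, the number of queries is
\[
\Ot\big(Z/\eta+n\eta T+n/\eta\big)=\Ot\big(n\sqrt{TL}\big).\qedhere
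\]
\end{proof}

The model does not depend on $\theta$. One can therefore apply the theorem to a whole training run, with $n$ the total number of episodes. Once $n\ge Z$, an episode costs $\Ot(\sqrt T)$ queries on average.

\section{Numerical gradient estimation}\label{sec:num}

The cost of numerical estimation is set by the growth of the derivatives of $V$. The bound in \cite{jcod} on derivatives of order $k$ grows as $(DT^2)^k$. Theorem \ref{thm:gaw} tolerates an additional factor $k^{k/2}$, and with this factor $T^2$ can be replaced by $\sqrt T$.

\begin{lemma}[Smoothness of value functions]\label{lem:gevrey}
Let $T<\infty$ and assume Eq.~(\ref{eq:D}). Then $V$ is analytic, and for all $\theta$, $k\ge1$ and $\alpha\in[d]^k$,
\[
|\partial_\alpha V(\theta)|\le H\Rmax\,(6D\sqrt T)^k\,k^{k/2}.
\]
\end{lemma}

The proof, in Appendix \ref{app:gevrey}, extends the policy to complex parameters. Because probabilities are nonnegative for real parameters, their total modulus grows only to second order in the imaginary part.

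\begin{theorem}[Numerical policy gradient algorithm]\label{thm:num}
Assume Eq.~(\ref{eq:D}), and let $N_D=D\Rmax H^{3/2}/\eps\ge1$. Then $\nabla V(\theta)$ can be estimated to $\ell_\infty$-error $\eps$ using $\Ot(\sqrt d\,N_D)$ episodes of length $\Ot(H)$, and hence using
\[
\Ot\big(\Phi(\sqrt d\,N_D,H,Z)\big)\le\Ot\bigg(\frac{\sqrt d\,D\Rmax H^{5/2}}{\eps}\bigg)
\]
queries. The policy is accessed only through $\Ot(\sqrt d\,N_DH)$ calls to $\Pi$ and its inverse.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:trunc} with $F=3D$, we may assume that $T=\Ot(H)$, at the price of an error $\eps/2$. Prepare the trajectory state, compute the return, and rotate a flag qubit so that it equals $1$ with conditional probability $\frac12+R(\tau)/(2H\Rmax)$. Overall, the flag equals $1$ with probability $f(\theta)=\frac12+V(\theta)/(2H\Rmax)$.

By Lemma \ref{lem:gevrey}, Theorem \ref{thm:gaw} applies to $f$ with $c=6D\sqrt T$. We need precision $\eps/(4H\Rmax)$, which is at most $c$ because $N_D\ge1$ and $T\ge H$. This takes $\Ot(\sqrt d\,N_D)$ episodes. Theorem \ref{thm:ff} gives the remaining claims.
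\end{proof}

The assumption $\gamma T\ge2$ of \cite{jcod} is not needed.

\begin{corollary}
The gradient of a \textsc{raw-PQC} policy can be estimated with $\Ot(\sqrt d\,\Rmax H^{3/2}/\eps)$ episodes, using its circuit only as a black box.
\end{corollary}

\section{Analytical gradient estimation}

We now let the agent compute $\nabla\log\pi_\theta(a|s)$ and $I_i(s)$. Quantum mean estimation pays for the sum of the variances of the coordinates, whereas classical sampling pays only for the largest one. We therefore reserve the quantum estimator for the coordinates whose variance may be large.

\begin{theorem}[Analytical policy gradient algorithm]\label{thm:ana}
Let $p\in[2,\infty]$ and $F_p\le F$, and let $N\ge1$ and $n_*$ be as in Eq.~(\ref{eq:N}). Then $\nabla V(\theta)$ can be estimated to $\ell_\infty$-error $\eps$ using $\Ot(n_*)$ episodes of length $\Ot(H)$, and hence using
\[
\Ot\big(\Phi(n_*,H,Z)\big)
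\]
quantum queries. Classically, $\Ot(HN^2)$ queries suffice.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:trunc}, we may assume that $T=\Ot(H)$ and aim for error $\eps/2$. Define
\[
Y_i(\tau)=\frac1{TF^2}\sum_{t<T}I_i(s_t)\in[0,1],\qquad v_i=\E[Y_i],\qquad \sigma=F\Rmax H\sqrt T .
\]
Then $\sigma/\eps=\Ot(N)$, and $\norm v_{p/2}\le1$ by the triangle inequality. By Lemma \ref{lem:moment}, the vector $X$ of Eq.~(\ref{eq:pgt}) satisfies $\E[X_i^2]\le\sigma^2v_i$.

Classically, take a median of means in each coordinate, reusing the same trajectories for all coordinates. This needs $\Ot(N^2)$ trajectories, which proves the last claim.

H\"older's inequality gives $\E\norm X_2^2\le\sigma^2d^{1-2/p}$. Theorem \ref{thm:chj} therefore needs $\Ot(d^{1/2-1/p}N)$ episodes, which is the first term of $n_*$.

For $p=\infty$, the second term of $n_*$ is the classical bound. For $p<\infty$, let $\lambda=N^{-4/(p+2)}$. Sample $O(\lambda^{-1}\log(d/\delta))$ trajectories, and let $J$ be the set of coordinates $i$ for which the empirical mean of $Y_i$ exceeds $2\lambda$. By the Chernoff bound, with probability $1-\delta/3$ we have $v_i\ge\lambda$ for all $i\in J$ and $v_i\le4\lambda$ for all $i\notin J$. Estimate the coordinates outside $J$ by medians of means, from $\Ot(\lambda N^2)$ fresh trajectories. For the other coordinates,
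\[
\sum_{i\in J}v_i\le\lambda^{1-p/2}\sum_iv_i^{p/2}\le\lambda^{1-p/2},
\]
so Theorem \ref{thm:chj} estimates them with $\Ot(\lambda^{1/2-p/4}N)$ episodes. Each of $\lambda^{-1}$, $\lambda N^2$ and $\lambda^{1/2-p/4}N$ is at most $N^{2p/(p+2)}$. Theorem \ref{thm:ff} converts episodes into queries.
\end{proof}

For every finite $p$ we have $2p/(p+2)<2$. A polynomial speed-up in $N$ is thus available with only a polylogarithmic dependence on $d$.

\begin{corollary}
The gradient of a \textsc{softmax}$_1$\textsc{-PQC} policy can be estimated with $\Ot(\Rmax H^{5/2}/\eps)$ queries. If $Z\le\Rmax H^{3/2}/\eps$, then $\Ot(\Rmax H^2/\eps)$ queries suffice.
\end{corollary}

\section{Lower bounds}

Let $d_*=1$ if $p=2$, and $d_*=\min\{d,N^{2p/(p+2)}\}$ otherwise. In both cases $n_*=d_*^{1/2-1/p}N$.

\begin{theorem}[Optimality]\label{thm:lower}
There is an absolute constant $C$ with the following property. Let $p\in[2,\infty]$ and $d,F,\Rmax,T,\gamma,\eps,Z$ be such that $H\ge C$, $N\ge C$ and $Z\ge Cd_*\sqrt H$. Consider two-action policies with $B_p\le F$ and $D\le F$, in MDPs of size at most $Z$. Estimating $\nabla V(0)$ to $\ell_\infty$-error $\eps$ with probability $2/3$ requires, in the worst case,
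\[
\Omega\big(\Phi(n_*,H,Z)\big)\ \text{ quantum queries},\qquad\text{or}\qquad\Omega(HN^2)\ \text{ classical queries}.
\]
\end{theorem}
\begin{proof}
Take $C=4800$. Let $k$ be the largest power of two that is at most $\min\{d_*,(N/4800)^{2p/(p+2)}\}$. Let $m$ be the largest odd integer that is at most $N/(1600\,k^{1/2+1/p})$. Then $m\ge3$, $k=\Theta(d_*)$, $km=\Theta(n_*)$ and $km\le n_*/1600$.

Let $h\in\{\pm1\}^{k\times k}$ be a Hadamard matrix, and let $\beta=Fk^{-1/p}$. Every state will carry a label $j\in[k]$. At a state with label $j$, the policy is
\begin{equation}\label{eq:hard}
\pi_\theta(a|s)=\frac12+\frac a4\sin\Big(\beta\sum_{i\le k}h_{ij}\theta_i\Big),\qquad a\in\{\pm1\}.
\end{equation}
It satisfies $D\le\beta\le F$ and $B_p\le\beta k^{1/p}=F$.

Appendix \ref{app:lower} constructs two families of MDPs. Each MDP hides a string $z\in\{\pm1\}^k$, and by Lemma \ref{lem:hardgrad} the first $k$ coordinates of its gradient are
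\[
g=\frac{\kappa\beta}{2km}\,hz,\qquad\text{for a known }\kappa\ge\Rmax H^{3/2}/200 .
\]
Given $\hat g$ with $\norm{\hat g-g}_\infty\le\eps$, put $\hat z=\frac{2m}{\kappa\beta}h^{\mathsf T}\hat g$. Since $h^{\mathsf T}h=kI$,
\[
\norm{\hat z-z}_2\le\frac{2mk\eps}{\kappa\beta}\le\frac{400\,mk^{1+1/p}}N\le\frac{\sqrt k}4 .
\]
So at most $k/16$ entries of $\hat z$ have the wrong sign. A gradient estimator therefore guesses $z_j$, for a uniformly random $j$, with probability at least $\frac23\cdot\frac{15}{16}=\frac58$.

MDPs in the \emph{coin family} have size at most $16k\sqrt H\le Z$. By Lemma \ref{lem:adv}, guessing in this family takes $\Omega(n_*\sqrt H)$ queries. This proves the quantum bound when $Z\le n_*$.

For $Z>n_*$, use the \emph{chain family} with $L=\lfloor\min\{H/32,Z/n_*\}\rfloor\ge1$. Its MDPs have size at most $10kmL+8k\sqrt H\le Z$. By Lemma \ref{lem:adv}, guessing takes $\Omega(n_*\sqrt{HL})=\Omega(\Phi(n_*,H,Z))$ queries.

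For the classical bound, repeat the reduction with $k=1$, so that $m=\Theta(N)$, and use the last claim of Lemma \ref{lem:adv}.
\end{proof}

Taking $Z$ large shows that $\Ot(n_*)$ episodes of length $\Ot(H)$ is also optimal. For $p=\infty$, the theorem shows that the numerical algorithm is optimal whenever $d\le N_D^2$.

\begin{corollary}\label{cor:pqc}
Let $F=1$ in Eq.~(\ref{eq:N}). Under the conditions of Theorem \ref{thm:lower}, with $p=\infty$ and $p=2$ respectively, the worst-case quantum query complexity is
\[
\Tt\big(\Phi(\min\{\sqrt dN,N^2\},H,Z)\big)\ \text{ for \textsc{raw-PQC}},\qquad\Tt\big(\Phi(N,H,Z)\big)\ \text{ for \textsc{softmax}$_1$\textsc{-PQC}}.
\]
The classical query complexity is $\Tt(HN^2)$ for both families.
\end{corollary}
\begin{proof}
The upper bounds follow from Theorem \ref{thm:ana} and Lemma \ref{lem:F}. In both lower bounds $\beta=1$.

To realize Eq.~(\ref{eq:hard}) as a \textsc{raw-PQC}, start with a qubit of Bloch vector $(\frac12,0,\frac{\sqrt3}2)$. Rotate it about the third axis by $\theta_1,\dots,\theta_k$, conjugating the $i$-th rotation by a Pauli $X$ gate when $h_{ij}=-1$. Then measure along the second axis. Unused parameters act on a spare qubit.

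For $p=2$ we have $k=1$, and Lemma \ref{lem:hardgrad} uses only that the mean action has value $0$ and slope $1/2$ in $\theta_1$ at $\theta=0$. The \textsc{softmax}$_1$\textsc{-PQC} policy $\pi_\theta(+1|s)=e^{\theta_1}/(e^{\theta_1}+e^{\theta_2})$ has both properties.
\end{proof}

\section{Discussion}

The value of quantum access depends on the size of the environment. For policies with bounded $F_2$, and in the range of Theorem \ref{thm:lower}, the classical cost is $\Tt(HN^2)$ at every size. The quantum cost is its square root when $Z\le N$. It then grows as $\sqrt Z$ until it reaches $\Tt(HN)$ at $Z=HN$. A quadratic saving in episodes is therefore always available for these policies, while a quadratic saving in queries is not.

The number of parameters matters as well. The quadratic speed-up for \textsc{raw-PQC} policies in \cite{jcod} is measured against a classical finite-difference method. Against the best classical algorithm, Corollary \ref{cor:pqc} leaves at most a polylogarithmic advantage when $d\ge N^2$ and $Z\ge CHN^2$.

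Our bounds count queries to the environment. A fast-forwarded episode still calls the policy $\Ot(T)$ times, and it needs coherent access to the stored model. Lemma \ref{lem:ff} also relies on $\cP$ leaving no unknown garbage, as in Definition \ref{def:queries}. The episode counts of Theorems \ref{thm:num} and \ref{thm:ana} do not use that lemma. Two cases remain open. One is that of very small environments, with $Z<Cd_*\sqrt H$. The other is that of dense environments: our hard instances are sparse, so they do not exclude a better bound in terms of $|\cS||\cA|$ when $Z$ is much larger than this product.

\appendix

\section{Second moments and the effective horizon}

Both lemmas of this appendix are standard \cite{papini22,yuan22}. Let $G_{t,i}=\sum_{u=0}^t\partial_i\log\pi_\theta(a_u|s_u)$.

\begin{lemma}\label{lem:moment}
We have $\E[G_{t,i}^2]=\sum_{u=0}^t\E[I_i(s_u)]$.
\end{lemma}
\begin{proof}
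Given the history up to $s_u$, the $u$-th summand has mean $\sum_a\partial_i\pi_\theta(a|s_u)=0$ and second moment $I_i(s_u)$. The cross terms therefore vanish.
\end{proof}

\begin{lemma}\label{lem:trunc}
Let $F\ge F_\infty$ and $N=F\Rmax H^{3/2}/\eps\ge1$, and put $T_0=\lceil2H\ln(2N)\rceil$. Replacing $T$ by $\min\{T,T_0\}$ leaves $H$ unchanged and changes each coordinate of $\nabla V(\theta)$ by at most $\eps/2$.
\end{lemma}
\begin{proof}
Suppose that $T>T_0$. Since $T_0\ge H$, we have $H=1/(1-\gamma)$ both before and after the replacement. Write $r_t=R(s_t,a_t)$. The series $\sum_t\gamma^t\E[r_t]$ can be differentiated termwise, because the product rule bounds $|\partial_i\E[r_t]|$ by $O(t+1)$, locally uniformly in $\theta$. By Lemma \ref{lem:moment}, $|\partial_i\E[r_t]|=|\E[r_tG_{t,i}]|\le\Rmax F\sqrt{t+1}$. Finally, the Cauchy--Schwarz inequality gives
\[
\sum_{t\ge T_0}\gamma^t\sqrt{t+1}\le\Big(\sum_{t\ge T_0}\gamma^t\Big)^{1/2}\Big(\sum_{t\ge0}\gamma^t(t+1)\Big)^{1/2}=\gamma^{T_0/2}H^{3/2}\le\frac{H^{3/2}}{2N}.\qedhere
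\]
\end{proof}

\section{Proof of Lemma \ref{lem:gevrey}}\label{app:gevrey}

We may assume that $D>0$. By Eq.~(\ref{eq:D}) and Taylor's theorem, each $\pi_\theta(a|s)$ extends to an entire function of $\theta\in\mathbb C^d$. The next proof uses a local form of Glaeser's inequality for nonnegative functions \cite{glaeser}.

\begin{lemma}\label{lem:complex}
Assume Eq.~(\ref{eq:D}). Then $I_i(s)\le7D^2$ for all $i$ and $s$. Moreover, for all $\theta,y\in\R^d$,
\[
\sum_a|\pi_{\theta+\mathrm iy}(a|s)|\le\exp(5D^2\norm y_1^2).
\]
\end{lemma}
\begin{proof}
Fix $s$, $\theta$ and a real vector $v$ with $\norm v_1=1$, and expand $f_a(x)=\pi_{\theta+xv/D}(a|s)=\sum_kc_{a,k}x^k$. We have $c_{a,0}\ge0$ and $\sum_ac_{a,0}=1$, and Eq.~(\ref{eq:D}) gives $\sum_a|c_{a,k}|\le1/k!$. Put $m_a=\sum_{k\ge2}|c_{a,k}|$, so that $\sum_am_a\le e-2$.

For $0<x\le1$, the inequalities $f_a(\pm x)\ge0$ imply $|c_{a,1}|\le c_{a,0}/x+xm_a$. If $c_{a,0}=0$, this forces $c_{a,1}=0$. Otherwise, the choice $x^2=c_{a,0}/(c_{a,0}+m_a)$ gives $c_{a,1}^2\le4c_{a,0}(c_{a,0}+m_a)$. Hence
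\begin{equation}\label{eq:fisher}
\sum_{a:\,c_{a,0}>0}\frac{c_{a,1}^2}{c_{a,0}}\le4(e-1)<7 .
\end{equation}
Taking $v=e_i$ proves the first claim.

For the second claim, let $y\ne0$, $v=y/\norm y_1$ and $u=D\norm y_1$. We must bound $\sum_a|f_a(\mathrm iu)|$. If $u\ge1$, this sum is at most $e^u\le e^{5u^2}$. If $u\le1$, then, reading $0/0$ as $0$,
\[
|f_a(\mathrm iu)|\le\sqrt{c_{a,0}^2+u^2c_{a,1}^2}+u^2m_a\le c_{a,0}+u^2\Big(\frac{c_{a,1}^2}{2c_{a,0}}+m_a\Big).
\]
By Eq.~(\ref{eq:fisher}), the sum over $a$ is at most $1+5u^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gevrey}]
The function $V(\theta)=\sum_\tau R(\tau)\prod_{t<T}\pi_\theta(a_t|s_t)P(s_{t+1}|s_t,a_t)$ is entire. Take absolute values and sum out the steps from last to first. Lemma \ref{lem:complex} gives
\[
|V(\theta+\mathrm iy)|\le H\Rmax\exp(5TD^2\norm y_1^2)\qquad\text{for all }\theta,y\in\R^d .
\]
The derivative $\partial_\alpha V(\theta)$ equals $\partial_{z_1}\cdots\partial_{z_k}V(\theta+\sum_jz_je_{\alpha_j})$ at $z=0$. When all $|z_j|=r$, the imaginary part of the argument has $\ell_1$-norm at most $kr$. Cauchy's estimate therefore gives
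\[
|\partial_\alpha V(\theta)|\le H\Rmax\,r^{-k}\exp(5TD^2k^2r^2).
\]
With $r^{-2}=10TD^2k$, the right-hand side is $H\Rmax(10eTD^2k)^{k/2}$, and $10e<36$.
\end{proof}

\section{Proof of Lemma \ref{lem:learn}}\label{app:learn}

This lemma is a form of sparse pure-state tomography, for which see \cite{acgn}. We give a short proof that does not require the supports to be known. Fix $(s,a)$, write $P_j=P(j|s,a)$, and let $b$ be the number of nonzero $P_j$. It suffices to find $\hat\psi_{sa}$ with $\Ot(b/\eta)$ queries, since the values of $b$ sum to at most $Z$. Each subroutine below is run with failure probability $\delta/\mathrm{poly}(Z/\eta)$, and we condition on all of them succeeding.

\paragraph{Finding the support.} Start with $J=\emptyset$. If the probability outside $J$ is at least $\eta^2/16$, amplitude amplification \cite{bhmt} finds an element of the support outside $J$ with $\Ot(1/\eta)$ queries. Add it to $J$, and repeat until a search finds nothing. There are at most $b+1$ searches. At the end, the part of $\psi_{sa}$ outside $J$ has norm at most $\eta/4$.

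\paragraph{Estimating the amplitudes.} Let $\zeta=\eta/(12\sqrt{|J|})$. We maintain upper bounds $q_j\ge P_j$ for $j\in J$, starting from $q_j=1$. The random vector with entries $\mathbf 1[s'=j]/\sqrt{q_j}$, $j\in J$, has second moment at most $|J|$. Theorem \ref{thm:chj} gives an estimate $\mu$ of its mean with error $\zeta$, using $\Ot(b/\eta)$ queries. Replace $q_j$ by $q_j'=\sqrt{q_j}(\mu_j+\zeta)$. Then
\[
P_j\le q_j'\le P_j+2\zeta\sqrt{q_j}\le P_j+q_j/2+2\zeta^2 .
\]
After $\lceil2\log_2(1/\zeta)\rceil$ rounds, we have $q_j\le2P_j+5\zeta^2$. After one more round,
\[
P_j\le q_j\le P_j+2\zeta\sqrt{2P_j+5\zeta^2}\le\big(\sqrt{P_j}+3\zeta\big)^2 .
\]
The vector $(\sqrt{q_j})_{j\in J}$, padded with zeros, is thus within $3\zeta\sqrt{|J|}+\eta/4=\eta/2$ of $\psi_{sa}$. Normalizing it at most doubles this distance.\qed

\section{Proof of Lemma \ref{lem:ff}}\label{app:ff}

The circuit depends on $\theta$ only through its calls to $\Pi$, so we fix $\theta$. We regard $\Pi$ as an isometry that appends an action to the history. Transitions act on the most recent state-action pair, and we omit identity factors.

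\subsection{One transition}

Define the true and the modelled transition isometries, and their rescaled difference, by
\[
W=\sum_{s,a}\ket{s,a}\bra{s,a}\otimes\ket{\psi_{sa}},\qquad
\hat W=\sum_{s,a}\ket{s,a}\bra{s,a}\otimes\ket{\hat\psi_{sa}},\qquad
\Delta=\frac{W-\hat W}{2\eta}.
\]
Then $\norm\Delta\le1/2$. The amplitudes are real, so $\hat W^\dagger W$ is Hermitian, and expanding $\Delta^\dagger\Delta$ shows that $\hat W^\dagger W=I-2\eta^2\Delta^\dagger\Delta$. With the projector $Q=I-\hat W\hat W^\dagger$, we obtain
\begin{equation}\label{eq:W}
W=\hat W+2\eta\big(Q\Delta-\eta\hat W\Delta^\dagger\Delta\big).
\end{equation}
The first-order correction is orthogonal to the range of $\hat W$. This is why the normalization below loses only $O(\eta^2)$ per step.

Define
\[
\chi x=\tfrac1{\sqrt2}(\Delta x,\ \Delta^\dagger\Delta x),\qquad M_0=\sqrt{1-\eta^2}\,\hat W,\qquad M_1(u,v)=Qu-\eta\hat Wv .
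\]
We have $\norm\chi\le1/2$. The operators $M_0$ and $M_1$ are known, and together they form a contraction:
\begin{equation}\label{eq:contr}
\norm{M_0x+M_1(u,v)}^2=\norm{\sqrt{1-\eta^2}\,x-\eta v}^2+\norm{Qu}^2\le\norm x^2+\norm u^2+\norm v^2 .
\end{equation}
Eq.~(\ref{eq:W}) reads $W=(1-\eta^2)^{-1/2}M_0+\sqrt8\,\eta M_1\chi$. Hence there is a known angle $\varphi$ with
\begin{equation}\label{eq:step}
cW=\cos\varphi\,M_0+\sin\varphi\,M_1\chi,\qquad c^{-2}=\frac1{1-\eta^2}+8\eta^2\le1+10\eta^2 .
\end{equation}

One query block-encodes $(W-\hat W)/2$. By Theorem \ref{thm:amp}, we can block-encode $\Delta$, and therefore $\chi$, to error $\xi$ with $O(\eta^{-1}\log\frac1{\eta\xi})$ queries. We treat $\chi$ as exact until Sec.~\ref{sec:assemble}.

\subsection{One segment}

Split the episode into $O(1+\eta^2T)$ segments, each of length $\ell\le1/(20\eta^2)$. This is possible because $\eta\le1/5$. Let $U$ be the isometry of one segment, that is, the product of $\ell$ factors $W\Pi$. Consider the operator-valued polynomial
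\[
C(z)=\prod_{t=\ell}^{1}\big[(\cos\varphi\,M_0+z\sin\varphi\,M_1\chi)\,\Pi\big]=\sum_{j\ge0}z^jC_j .
\]
By Eq.~(\ref{eq:step}), $C(1)=c^\ell U$ and $c^\ell\ge e^{-1/4}>1/\sqrt2$. By Eq.~(\ref{eq:contr}) and $\norm\chi\le1/2$, each factor is a contraction for $|z|\le2$. Cauchy's estimate gives $\norm{C_j}\le2^{-j}$, and so
\begin{equation}\label{eq:tail}
\Big\lVert\sum_{j\le u}C_j-c^\ell U\Big\rVert\le2^{-u}\qquad\text{for all }u\ge0 .
\end{equation}

We implement these partial sums by the reuse construction of \cite{bjy}. Let $\cH_t$ be the space of histories after $t$ steps of the segment. Let $\cH_t'$ be the codomain of $\Pi$ on $\cH_{t-1}$, and let $\cH_t''$ be the codomain of $\chi$ on $\cH_t'$. A \emph{round} is a linear map
\[
\cH_0\oplus\bigoplus_{t=1}^\ell\cH_t''\ \longrightarrow\ \cH_\ell\oplus\bigoplus_{t=1}^\ell\cH_t'' .
\]
On input $(x_0;y_1,\dots,y_\ell)$, it acts as follows.
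\begin{enumerate}
\item For $t=1,\dots,\ell$ in order, replace the pair $(x_{t-1},y_t)$ by the pair
\[
x_t=\cos\varphi\,M_0\Pi x_{t-1}+M_1y_t,\qquad y_t'=\sin\varphi\,\Pi x_{t-1}.
\]
\item Replace every $y_t'$ by $\chi y_t'$.
\end{enumerate}
Each replacement in the first step is a contraction by Eq.~(\ref{eq:contr}). It is block-encoded with one controlled call to $\Pi$ and no queries. The second step needs only \emph{one} controlled use of $\chi$. Indeed, every $\cH_t'$ has the most recent state-action pair as a tensor factor, so $\bigoplus_t\cH_t'$ has this factor too, and $\chi$ acts on it alone.

Given an input $\phi\in\cH_0$ and an integer $K\ge1$, attach a uniform superposition of labels $u=0,\dots,2K-1$. This creates $2K$ direct summands, each equal to $\phi/\sqrt{2K}$. Adjoin one shared summand $\bigoplus_t\cH_t''$, which is initially zero. For $u=0,\dots,2K-1$ in order, apply a round to summand $u$ and the shared summand, leaving the others unchanged. The vectors $x_t^{(u)}$ that occur in round $u$ satisfy
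\[
x_t^{(u)}=\cos\varphi\,M_0\Pi x_{t-1}^{(u)}+\sin\varphi\,M_1\chi\Pi x_{t-1}^{(u-1)},\qquad x_0^{(u)}=\frac{\phi}{\sqrt{2K}}\quad(u\ge0),
\]
with $x_t^{(-1)}=0$. By induction on $t$, the output $x_\ell^{(u)}$ is the coefficient of $z^u$ in $C(z)(1-z)^{-1}\phi/\sqrt{2K}$. That is,
\[
x_\ell^{(u)}=\frac1{\sqrt{2K}}\sum_{j\le u}C_j\phi .
\]

Now project out the shared summand, and project the label onto the uniform superposition of $K,\dots,2K-1$. By Eq.~(\ref{eq:tail}), the resulting operator is within $2^{-K}$ of $c^\ell U/\sqrt2$. Multiply it by the known scalar $1/(\sqrt2c^\ell)<1$. We have then block-encoded an operator $A$ with $\norm{A-U/2}\le2^{-K}$, using $\chi$ only $2K$ times.

\subsection{Assembling the episode}\label{sec:assemble}

Implement each use of $\chi$ to error $\xi=2^{-K}/(2K)$. All factors are contractions, so now $\norm{A-U/2}\le\xi'$ with $\xi'=2^{1-K}$. One round of oblivious amplitude amplification \cite{berry14,gslw} block-encodes $3A-4AA^\dagger A$, with three calls to the block-encoding of $A$ or its inverse. Since $U$ is an isometry, this operator is within $15\xi'$ of $U$. The amplified circuit is unitary, so on every unit vector $\phi$ its full output is within $\sqrt{30\xi'}$ of $U\phi$ with all ancillas in $\ket0$.

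Concatenate the segments and choose $K=O(\log(T/\delta))$, so that the total error is at most $\delta/3$. The resulting circuit $\tilde U$ makes $\Ot((1+\eta^2T)/\eta)$ queries and $O(KT)$ calls to $\Pi$.

It remains to compare $\tilde U$ with an episode oracle on the whole space. Let $J$ be the inclusion of the inputs whose workspace is $\ket0$, and let $J_\perp$ be the inclusion of their orthogonal complement. Let $\bar U$ be $U_T$ with the ancillas appended in $\ket0$. From $\norm{\tilde UJ-\bar U}\le\delta/3$ we get $\norm{\bar U^\dagger\tilde UJ_\perp}\le\delta/3$. So $(I-\bar U\bar U^\dagger)\tilde UJ_\perp$ is within $\delta/3$ of the isometry $\tilde UJ_\perp$. The isometry $B$ in its polar decomposition is within $2\delta/3$ of $\tilde UJ_\perp$, and its range is orthogonal to that of $\bar U$. Thus $\bar UJ^\dagger+BJ_\perp^\dagger$ is a unitary that implements $U_T$ and is within $\delta$ of $\tilde U$. Doing this for each $\theta$ gives the required episode oracle.\qed

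\section{The hard environments}\label{app:lower}

The construction combines a Hadamard encoding of many small biases, as in lower bounds for multivariate estimation \cite{apeldoorn21,chj}, with waiting states, as in lower bounds for tabular MDPs \cite{azar13,wang21}. We add parity chains of adjustable length, which make an episode expensive, and a random walk, which makes the value sensitive to the policy. Throughout, $H\ge32$ and $m\ge3$ is odd.

\subsection{Construction}

Fix an integer $1\le L\le H/32$, and let $q=16L/H$ and $w=\lfloor\sqrt H/2\rfloor$. A trajectory begins with a waiting phase, in which the rewards are zero and the actions have no effect. It then enters a walk.

\paragraph{The walk.} The walk states are $(j,b,y)$ with $j\in[k]$, $b\in\{\pm1\}$ and $y\in\{-w,\dots,w\}$. Their reward is $\Rmax y/w$. If $|y|<w$, action $a$ leads to $(j,b,y+ab)$. The states with $|y|=w$ are absorbing. The walk contributes $4k(2w+1)\le8k\sqrt H$ nonzero transitions.

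\paragraph{The coin family.} Here $L=1$, and an instance is a string $z\in\{\pm1\}^k$. The initial state leads to a uniformly random waiting state $j\in[k]$. This state stays put with probability $1-q$, and moves to $(j,b,0)$ with probability $q(1+bz_j/m)/2$ for each $b$. The size is at most $8k+8k\sqrt H\le16k\sqrt H$.

\paragraph{The chain family.} An instance is an array $x\in\{\pm1\}^{k\times m\times L}$ such that
\[
z_j:=\sum_{l=1}^m\prod_{t=1}^Lx_{j,l,t}\in\{\pm1\}\qquad\text{for every }j .
\]
The waiting states are $(j,l,t,b)\in[k]\times[m]\times[L]\times\{\pm1\}$. The initial state leads to $(j,l,1,+1)$ for a uniformly random pair $(j,l)$. The state $(j,l,t,b)$ stays put with probability $1-q$, and otherwise moves to $(j,l,t+1,bx_{j,l,t})$. Here $(j,l,L+1,b)$ stands for the walk state $(j,b,0)$. The size is at most $2km+8kmL+8k\sqrt H\le10kmL+8k\sqrt H$.

\medskip
The label of a state is its index $j$, and the initial state has label $1$. In both families the walk is entered at $(j,b,0)$, where $j$ is uniform and $\E[b\,|\,j]=z_j/m$. The entry time $\rho$ is independent of $(j,b)$. Its distribution depends on neither the instance nor $\theta$, and $\E[\rho]=1+L/q\le H/8$.

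\subsection{The gradient}

\begin{lemma}\label{lem:hardgrad}
For the policy of Eq.~(\ref{eq:hard}) and $i\le k$, we have $\partial_iV(0)=\frac{\kappa\beta}{2km}(hz)_i$, where $\kappa\ge\Rmax H^{3/2}/200$ does not depend on the instance.
\end{lemma}
\begin{proof}
Let $\mu_j(\theta)$ be the mean action at states with label $j$. Then $\mu_j(0)=0$ and $\partial_i\mu_j(0)=\beta h_{ij}/2$. Let $y_u$ be the position of the walk after $u$ steps, and let $\nu$ be its absorption time. Each step before absorption has mean $b\mu_j(\theta)$. Given $(j,b)$, we therefore have
\[
\E_\theta[y_u]=b\,\mu_j(\theta)\,\E_\theta[\min\{u,\nu\}].
\]
The derivative in $\theta_i$ at $0$ is $b\beta h_{ij}f(u)/2$, where $f(u)=\E_0[\min\{u,\nu\}]$ refers to the simple random walk. Averaging over $(j,b,\rho)$ gives the stated formula, with
\[
\kappa=\frac{\Rmax}w\,\E\sum_{\rho\le t<T}\gamma^tf(t-\rho).
\]

For the simple random walk, $f(u)=\E_0[y_u^2]$. Hence $f(w^2)\ge w^2\Pr(\nu\le w^2)$. By the definition of $f$, also $f(w^2)\ge w^2\Pr(\nu>w^2)$. It follows that $f(u)\ge w^2/2$ for all $u\ge w^2$.

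By Markov's inequality, $\rho\le H/4$ with probability at least $1/2$. There are at least $H/4$ integers $t\in[H/2,H-1]$. Each of them satisfies $t<T$ and $\gamma^t\ge(1-1/H)^{H-1}\ge1/e$. When $\rho\le H/4$, each also satisfies $t-\rho\ge H/4\ge w^2$. Using $w\ge\sqrt H/4$, we conclude that
\[
\kappa\ge\frac{\Rmax}w\cdot\frac12\cdot\frac H4\cdot\frac1e\cdot\frac{w^2}2\ge\frac{\Rmax H^{3/2}}{64e}\ge\frac{\Rmax H^{3/2}}{200}.\qedhere
\]
\end{proof}

\subsection{The cost of recovering the hidden string}

\begin{lemma}\label{lem:adv}
Suppose that, on every instance of one of the two families, an algorithm outputs a string that agrees with $z$ at a uniformly random position with probability at least $5/8$. Then it makes $\Omega(km\sqrt{HL})$ quantum queries. For the coin family with $k=1$, a classical algorithm with this guarantee makes $\Omega(Hm^2)$ queries.
\end{lemma}
\begin{proof}
We use the adversary method of Ambainis \cite{ambainis02}, and write $x,x'$ for instances of either family.

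\emph{Oracles.} The reward oracle is the same for all instances. We take $\cP_x$ to be controlled on $(s,a)$, and independent of $x$ except at waiting states. At a waiting state $s$, we have $\ket{\psi_{sa}}=\cos\vartheta\ket s+\sin\vartheta\ket{e_x}$, where $\vartheta=\arcsin\sqrt q\le2\sqrt q$ and $e_x$ is a unit vector orthogonal to $\ket s$. There the oracle applies a fixed unitary that maps $\ket0$ to $\ket s$, followed by the rotation $\exp(\vartheta(\ket{e_x}\bra s-\ket s\bra{e_x}))$. Two such rotations differ by at most $2\vartheta\norm{e_x-e_{x'}}$.

\emph{Neighbouring instances.} We define a $\Gamma$-regular graph on the instances, such that $\norm{\cP_x-\cP_{x'}}\le\zeta$ along each edge.
\begin{itemize}
\item In the coin family, join two strings if they differ in one bit. Then $\Gamma=k$. Since $\norm{e_x-e_{x'}}=\sqrt{1+1/m}-\sqrt{1-1/m}\le2/m$, we can take $\zeta=8\sqrt q/m$.
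\item In the chain family, join two arrays if they differ in one bit. Flipping $x_{j,l,t}$ gives a valid instance exactly when chain $(j,l)$ has parity $z_j$, and the flip then negates $z_j$. Thus $\Gamma=kL(m+1)/2$, and we can take $\zeta=6\sqrt q$.
\end{itemize}
In both cases $\Gamma/\zeta=\Omega(km\sqrt{HL})$. Each edge changes exactly one entry $z_j$, and at every vertex each $j$ accounts for equally many edges.

For an edge $\{x,x'\}$, let $Q_{xx'}$ project the query register onto the waiting states that use the flipped bit. The two oracles commute with $Q_{xx'}$ and agree on its kernel. For fixed $x$, these $\Gamma$ projectors are mutually orthogonal.

\emph{Progress.} Defer all measurements, and let $\phi_x$ be the current state of the algorithm on instance $x$. Let $\Lambda$ be the average of $\mathrm{Re}\langle\phi_x|\phi_{x'}\rangle$ over all edges. Initially $\Lambda=1$. A query, including an inverse or controlled one, changes the term of an edge by at most
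\[
\zeta\,\norm{Q_{xx'}\phi_x}\,\norm{Q_{xx'}\phi_{x'}}\le\frac\zeta2\big(\norm{Q_{xx'}\phi_x}^2+\norm{Q_{xx'}\phi_{x'}}^2\big).
\]
By orthogonality, it changes $\Lambda$ by at most $\zeta/\Gamma$.

At the end, let $t_{xx'}$ be the trace distance between $\phi_x$ and $\phi_{x'}$. Choose a uniformly random edge and a uniformly random endpoint of it. Then the instance and the changed index $j$ are independent and uniform, so the output identifies the endpoint with probability at least $5/8$. The average of $t_{xx'}$ is therefore at least $1/4$. Since $|\langle\phi_x|\phi_{x'}\rangle|\le1-t_{xx'}^2/2$, convexity gives $\Lambda\le1-1/32$. The algorithm thus makes at least $\Gamma/(32\zeta)$ queries.

\emph{Classical algorithms.} For $k=1$, the coin family has two instances. The Kullback--Leibler divergence between their answers to any one query is at most
\[
\frac qm\ln\frac{m+1}{m-1}\le\frac{3q}{m^2}=\frac{48}{Hm^2}.
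\]
By the chain rule and Pinsker's inequality, reaching total variation distance $1/4$ takes $\Omega(Hm^2)$ adaptive queries.
\end{proof}

\end{document}
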